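\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\cR}{\mathcal R}
\newcommand{\cE}{\mathcal E}
\newcommand{\one}{\mathbf 1}
\newcommand{\tA}{\widetilde A}
\newcommand{\tY}{\widetilde Y}
\newcommand{\hx}{\widehat x}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}

\begin{document}
\title{Unrestricted weights and minimax rates for sparse Poisson inverse problems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Sparse inverse problems with Poisson noise are commonly treated by a LASSO with data-dependent weights. The oracle inequality of Hunt, Reynaud-Bouret, Rivoirard, Sansonnet and Willett for this method requires weights that dominate the noise and are not too unequal. We remove both requirements. We then study the minimax risk in their two case studies. For Bernoulli$(q)$ sensing we cover all $n\gtrsim s\log(ep/s)+q^{-1}\log p$, whereas they needed $n\gg sq^{-2}\log p$. For random convolution we cover sparsities up to $p/\mathrm{polylog}\,p$, whereas they needed $s\ll\sqrt p$. In both models we improve the rates and, for sufficiently bright signals, prove matching lower bounds outside a critical window. The minimax risk has a phase transition: below a critical sparsity, the logarithmic price for not knowing the support disappears.
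\end{abstract}

\section{Introduction}
Photon-limited imaging and the analysis of genomic motifs both lead to linear inverse problems in which the data are counts. The noise level then depends on the unknown signal, and the sensing matrix is nonnegative, so the usual theory of sparse recovery needs modification. Hunt et al.\ \cite{H} handled this with a weighted LASSO. They proved a general oracle inequality and applied it to two random designs. This paper strengthens that inequality and then asks what the best possible rates are for those designs.

\subsection{Problem formulation}
We observe a random matrix $A\in\R_+^{n\times p}$ and, given $A$, independent counts $Y_\ell\sim\mathcal P((Ax^*)_\ell)$. The signal belongs to
\[
\Theta=\{x\in\R_+^p:\ |\mathrm{supp}\,x|\le s,\ \|x\|_1\le N\},\qquad\text{and we put } L=\log(ep/s).
\]
The minimax risk is
\[
\cR=\inf\Big\{t:\ \text{some estimator satisfies }\sup_{x^*\in\Theta}\P(\|\hx-x^*\|_2^2>t)\le\tfrac1{10}\Big\},
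\]
where the probability is over $(A,Y)$. We say that $\hx$ has \emph{risk $\psi$ with confidence $1-\alpha$} if for each $x^*\in\Theta$ there is an event $\cE$ with $\P(\cE)\ge1-\alpha$ and $\E[\|\hx-x^*\|_2^2\one_\cE]\le\psi$. If $\alpha\le1/20$, this gives $\cR\le20\psi$.

\subsection{Main results}
Theorem~\ref{t1} gives the oracle inequality of \cite[Proposition 1]{H} for arbitrary weights, after they are raised by a common amount chosen from the data. Theorems~\ref{t2} and~\ref{t3} treat the case studies with different estimators, all but one of which run in polynomial time. The table compares ranges and leading terms. Here $q$ is the density of the Bernoulli matrix and $m$ is the number of parents in the convolution model.
\begin{center}\small
\begin{tabular}{lll}
 & Range & Squared error\\\hline
Bernoulli, \cite{H} & $s\ll nq^2/\log p$,\ $q\gg(\log p/n)^{1/3}$ & $\frac{N\log p}{nq}+\frac{sN\log p}{n}$\\[3pt]
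Theorem~\ref{t2} & $s\lesssim n/L$,\ $q\gtrsim\log p/n$ & $\frac{N}{nq}+\frac{sNL}{n}$\\[3pt]
Convolution, \cite{H} & $s\ll\sqrt p/\log^3p$,\ $\sqrt p\log p\lesssim m\lesssim p/\log p$ & $\frac{N\log p}{m}+\frac{sN\log^2p}{p}$\\[3pt]
Theorem~\ref{t3} & $s\le p/\mathrm{polylog}\,p$,\ $m\ge\mathrm{polylog}\,p$ & $\frac Nm+\frac{sNL}{p}$\\[2pt]\hline
\end{tabular}
\end{center}

\subsection{The role of dark rows}
One might expect the new rates in the table to be minimax everywhere. They are not. Call a row \emph{dark} if it misses the support of $x^*$. Its count is exactly zero, which is evidence against every column that it meets. When a typical column meets sufficiently many dark rows, the factor $L$ can be removed. When it meets too few, $L$ is unavoidable. We locate this transition in both models.

Earlier minimax results \cite{JRW,LR} concern sensing matrices whose entries are bounded away from zero. Such matrices have no dark rows, and the factor $\log p$ is always present; see also \cite{RMS} for constrained maximum likelihood. For sparse Bernoulli matrices, recovery under bounded noise was studied in \cite{KJ}. The null space property was obtained for $n\gtrsim sL/q$ in \cite{JLPY}, and for $q\lesssim1/s$, $n\gtrsim q^{-1}\log p$ in \cite{Ab}. The restricted isometry theorem for circulant matrices in \cite{KMR} needs a subgaussian generator, and its constants deteriorate for sparse ones. The recent work \cite{JN} computes risk bounds numerically for a given matrix, including under Poisson noise, but does not give rates.

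\subsection{Organization of the paper}
Section~\ref{s2} contains the oracle inequality, and Sections~\ref{s3} and~\ref{s4} contain the case studies. Section~\ref{s5} lists what remains open. The proofs are in the appendices.

\subsection{Notation}
The letters $c,C$ and the symbols $\lesssim,\simeq$ involve positive absolute constants, unless a subscript indicates a dependence. We write $z_S$ for the restriction of a vector to $S$, $P_S$ for the corresponding projection, and $\|\cdot\|$ for the operator norm.

\section{Performance bounds for the LASSO with arbitrary weights}\label{s2}
Let $\tA,\tY$ be any matrix and vector, in practice recentered versions of $A,Y$. Let $x^*\in\R^p$ and $\xi=\tA^\top(\tY-\tA x^*)$. We keep only one assumption of \cite{H}.

\medskip\noindent{\sc Assumption RE.} For all $z\in\R^p$, $\|\tA z\|_2\ge\kappa_2\|z\|_2-\kappa_1\|z\|_1$.

\medskip
Take any positive weights $d_k$. Put $D=\mathrm{diag}(d_k)$, $d_{\min}=\min_kd_k$ and $\sigma=\kappa_2/(8\kappa_1)$. For $t$ in the grid $\{2^jd_{\min}:j\ge0\}$, let
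\[
\hx_t\in\arg\min_x\Big\{\|\tY-\tA x\|_2^2+2\sum_k(d_k+t/\sigma)|x_k|\Big\}.
\]
Following Lepski's method \cite{Lep}, let $\hx=\hx_t$ for the smallest $t$ such that $\|\hx_t-\hx_{t'}\|_2\le32t'/\kappa_2^2$ for all grid points $t'\ge t$. This takes finitely many LASSO fits, because $\hx_t=0$ for large $t$. The rule uses $\kappa_1,\kappa_2$, but not the sparsity.

\begin{theorem}\label{t1}
Under Assumption RE, for every nonempty $S$ with $\sqrt{|S|}\le\kappa_2/(8\kappa_1)$,
\[
\|\hx-x^*\|_2\lesssim\frac{\|d_S\|_2+\|(|\xi|-d)_+\|_2}{\kappa_2^2}+\frac{\|Dx^*_{S^c}\|_1^{1/2}}{\kappa_2}+\frac{\kappa_1}{\kappa_2}\|x^*_{S^c}\|_1 .
\]
\end{theorem}

Proposition 1 of \cite{H} also assumes that $|\xi_k|\le d_k$ for all $k$, and that $\|d_S\|_2/d_{\min}\le(\kappa_2-\eps)/(\kappa_1\rho_\gamma)$, where $\rho_\gamma=\gamma\frac{\gamma+2}{\gamma-2}>8$. These conditions imply ours, and under them our bound is at most a constant times theirs. Allowing the noise to exceed the penalty level is an idea familiar from the unweighted LASSO \cite{SZ,BLT}.

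Three examples show that the theorem is sharp.
\begin{itemize}
\item If $\tA=\kappa_2I$ and $\tY=0$, both signals $\pm d_S/\kappa_2^2$ satisfy $|\xi|\le d$. So no estimator improves the term $\|d_S\|_2/\kappa_2^2$.
\item The projection orthogonal to $\one_{\{1,\dots,2s\}}$ satisfies RE with $\kappa_2=1$ and $\kappa_1=(2s)^{-1/2}$, yet it confuses two $s$-sparse vectors. So the sparsity condition is needed.
\item The weights have to be raised. Let $\tA=I-\one\one^\top/p$, $x^*=e_1$, $\xi=0$ with $\tY=\tA x^*$, $d_1=1$, and $d_k\to0$ for $k>1$. The criterion of \cite{H} tends to $0$ at $e_1-\one$, so its minimizer tends to that point. The error tends to $\sqrt p$, although $\|d_S\|_2=1$.
\end{itemize}

\section{Case study: compressive imaging with a Bernoulli matrix}\label{s3}
Here the entries of $A$ are independent Bernoulli$(q)$ variables, with $q\le1/2$.

\subsection{Definition of the estimator}
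Split the rows into eight batches of equal size. Each step uses new batches, and $(a,y)$ denotes a row together with its count.
\begin{enumerate}
\item Let $x^{(1)}$ minimize $\|Y-Az\|_1$ over $z\ge0$.
\item Let $\bar x_k$ be $x^{(1)}_k$ plus the median of $y-\ip a{x^{(1)}}$ over the rows with $a_k=1$. Let $x^{(2)}$ equal $\bar x$ on the $2\lceil1/q\rceil$ coordinates where $|\bar x_k-x_k^{(1)}|$ is largest, and $x^{(1)}$ elsewhere.
\item Match two batches in pairs $(a,y),(a',y')$, and for each pair compute
\[
X_k=x_k^{(2)}+\frac{(a_k-a'_k)\,(y-y'-\ip{a-a'}{x^{(2)}})}{2q(1-q)} .
\]
Divide the pairs into $\theta$ equal blocks, where $\theta$ is the least odd integer above $L+4$. Take the median of the block means of $X_k$. Let $\widehat S$ consist of the $s$ indices with the largest medians.
\item For $k\in\widehat S$, let $\hx_k$ be the mean of $X_k$ over two new batches. Put $\hx_k=0$ otherwise.
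\end{enumerate}
The two remaining batches serve for an optional step before Step 4. It exploits dark rows, and it involves an exhaustive search.
\begin{enumerate}
\item[3$'$.] On one batch, find a set $F$ of $s$ columns that meets every row with $y>0$. On the other, count for each $k\notin F$ the rows with $a_F=0$, $a_k=1$ and $y>0$. Add to $\widehat S$ the set $F$ and the $2s$ indices with the largest counts.
\end{enumerate}
Step 1 is the estimator of \cite{PBJ}. Step 2 adapts the median decoding of \cite{CCF}. Step 3 combines debiasing on a split sample \cite{NT} with the median of means \cite{LM}. The set $F$ comes from group testing \cite{ABJ}.

\subsection{Rates and their optimality}
Let $\pi_0=(1-q)^s$ be the probability that a row is dark. Put
\[
\beta=\frac L{nq\pi_0},\qquad
\psi(t)=\frac N{nq}+\frac{sN}n+s\min\Big\{\frac{NL}n,\ \frac{t^2}{(1-t)_+}\Big\},
\]
where the last fraction is infinite for $t\ge1$.

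\begin{theorem}\label{t2}
Assume $2\le s\le cp$ and $n\ge C(sL+q^{-1}\log p)$.

(a) For every $N$, the polynomial-time estimator of Steps 1--4 has risk
\[
C\Big(\frac N{nq}+\frac{sNL}n+\min\Big\{\frac{NL}{nq},\frac{sL^2}{n^2q^2}\Big\}\Big)
\]
with confidence $1-1/p$.

(b) If $N\ge N_0:=sL(L+sq)/(nq)$, then for every $\delta\in(0,1/2)$,
\[
c_\delta\,\psi(c_\delta\pi_0^{\delta}\beta)\le\cR\le C\,\psi\big(C(1+sq)\beta\big).
\]
\end{theorem}

The condition on $n$ is necessary for the null space property \cite{Ab}. The condition on $N$ asks for $L(L+sq)$ detected photons per source, and it holds whenever $N\ge sL$. Since $1+sq\le\pi_0^{-\delta}/\delta$, part (b) says that $\cR$ equals $\psi(\beta)$, up to constants and an arbitrarily small power of $\pi_0$ in the argument. In particular, for $N\ge n$,
\[
\cR\simeq\frac N{nq}+\frac{sN}n\quad\text{if } nq\pi_0\ge C(1+sq)L,
\qquad
\cR\simeq_\delta\frac{sNL}n\quad\text{if } nq\pi_0^{1-\delta}\le c_\delta L .
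\]
For $q=1/2$ and $n/L\to\infty$, the transition is at $s=(1+o(1))\log_2(n/L)$.

\section{Case study: random convolution}\label{s4}
Here $n=p$ and indices are taken modulo $p$. The parents $U_1,\dots,U_m$ are independent and uniform, and $(Ax)_\ell=\sum_ix_{\ell-U_i}$.

\subsection{Definition of the estimator}
Let $\eps_t=1000^{t-T}$ for $1\le t\le T$, where $T$ is the least integer with $\eps_1\le\log^{-9}p$. Define
\[
B_0=A^{-1},\qquad B_t=(A^\top A+m\eps_tI)^{-1}A^\top\quad(1\le t\le T),
\]
with $B_0=0$ if $A$ is singular. These matrices are circulant; write $(B_t)_{k\ell}=b_t(k-\ell)$. Put $\theta_0=2L+2\log p$ and $\theta_t=2L+2\log(1/\eps_t)$. The weights are of the type used in \cite{H}:
\[
\widehat v^{\,t}_k=\sum_\ell b_t(k-\ell)^2Y_\ell,\qquad d^t_k=\sqrt{2\theta_t\widehat v^{\,t}_k}+3\theta_t\|b_t\|_\infty .
\]
Starting from $x^{-1}=0$, compute for $t=0,\dots,T$
\[
z^t=x^{t-1}+B_t(Y-Ax^{t-1}),\qquad x^t_k=z^t_k\,\one\{|z^t_k|>2d^t_k\},
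\]
and return $x^T$. This takes $O(\log\log p)$ fast Fourier transforms. A single regularized inversion followed by thresholding is classical \cite{NCB}. Here the regularization \emph{increases} along the iteration, so that the bias of each filter acts only on the error left by the previous one.

\subsection{Rates and their optimality}
\begin{theorem}\label{t3}
Assume that $p$ is large, $m\ge\log^{70}p$ and $2\le s\le p/\log^{70}p$.

(a) For every $N$, with confidence $1-C/\sqrt{\min(m,p)}$, the estimator $x^T$ has risk
\[
C\Big(\frac Nm+\frac{sNL}p+\frac{sL^2}m\Big).
\]

(b) If $me^{-sm/p}\ge\log^6p$ and $N\ge p\log^2p$, then $\cR\simeq N/m+sN/p$.

(c) Let $\delta\in(0,1)$ and $p\ge p_0(\delta)$. If $s\ge(1+\delta)(p/m)\log m+2$ and $N\ge s$, then $\cR\simeq_\delta sNL/p$.
\end{theorem}

The transition therefore occurs near $s=(p/m)\log m$. The theorem allows $s>m$, which \cite{H} excludes from the outset. We have not optimized the exponent $70$, and the statement is of asymptotic interest only.

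\subsection{Comparison with the weighted LASSO for faint signals}
For small $N$, the last term in (a) can exceed the bound of \cite{H}. In their range of $m$, Theorem~\ref{t1} improves that bound for all $N$, with a \emph{constant} weight.

In \cite[Proposition 4 and Appendix D]{H}, each $\xi_k$ is written as a linear form in $Y-Ax^*$, with coefficients bounded by $B$ and conditional variance $\sum_uw(k-u)x^*_u$. It is shown there that, with probability $1-C/p$, RE holds with $\kappa_2=1$ and $\kappa_1^2\lesssim\log p/\sqrt p$, and that
\[
B\lesssim\frac{\log p}m,\qquad w(0)\lesssim\frac1m,\qquad W:=\max_{u\ne0}w(u)\lesssim\frac{\log p}p .
\]
Take $d_k=\sqrt{2LWN}+BL$ for all $k$. Off the support, Bernstein's inequality gives $\E[(|\xi_k|-d_k)_+^2\mid A]\lesssim e^{-L}(WN+B^2)$. On the support we bound this expectation by the variance. For $s\le c\sqrt p/\log p$, Theorem~\ref{t1} then gives risk
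\[
C\Big(\frac Nm+\frac{sNL\log p}p+\frac{sL^2\log^2p}{m^2}\Big).
\]
Each term is at most a constant times the corresponding term for the weighted LASSO in \cite{H}, and the first is smaller by $\log p$.

\section{Discussion and conclusions}\label{s5}
The weighted oracle inequality needs no hypothesis on the weights. In both case studies, the minimax risk for bright signals is governed by the number of dark rows in a column.

Some cases remain open. For Bernoulli sensing we have not determined the risk when $N<N_0$, nor removed the factor $\pi_0^\delta$ from Theorem~\ref{t2}(b). We also give no polynomial-time version of Step 3$'$. For convolution we have not treated $m<\log^{70}p$ or $s>p/\log^{70}p$, and the minimax rate is determined only in the ranges (b) and (c).

\appendix
\section{Proof of the bound of Section~\ref{s2}}
Put
\[
t_*=\max\big\{2\|d_S\|_2+\|(|\xi|-d)_+\|_2,\ \kappa_2\|Dx^*_{S^c}\|_1^{1/2},\ \kappa_2^2\|x^*_{S^c}\|_1/\sigma\big\}.
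\]
We claim that $\Delta=\hx_t-x^*$ satisfies $\|\Delta\|_2\le16t/\kappa_2^2$ whenever $t\ge t_*$. With $\tau=t/\sigma$, the optimality conditions give
\[
\|\tA\Delta\|_2^2\le\ip\xi\Delta+\sum_k(d_k+\tau)(|x^*_k|-|\hx_{t,k}|).
\]
The first term is at most $\|D\Delta\|_1+\|(|\xi|-d)_+\|_2\|\Delta\|_2$. The difference $|x^*_k|-|\hx_{t,k}|$ is at most $|\Delta_k|$ on $S$, and at most $2|x^*_k|-|\Delta_k|$ off $S$. Since $\tau\sqrt{|S|}\le t$, we obtain
\[
\|\tA\Delta\|_2^2+\tau\|\Delta\|_1\le3t\|\Delta\|_2+2\|Dx^*_{S^c}\|_1+2\tau\|x^*_{S^c}\|_1\le3t\|\Delta\|_2+4t^2/\kappa_2^2 .
\]
If $\|\Delta\|_2\le4t/\kappa_2^2$, the claim holds. Otherwise the right side is at most $4t\|\Delta\|_2$. Then $\|\Delta\|_1\le4\sigma\|\Delta\|_2$, so RE gives $\|\tA\Delta\|_2\ge\kappa_2\|\Delta\|_2/2$, and the claim follows.

Let $t_0$ be the least grid point with $t_0\ge t_*$. As $t_*\ge d_{\min}$, we have $t_0\le2t_*$. By the claim, $t_0$ passes the test defining $\hx$, so the selected $t$ is at most $t_0$. Hence $\|\hx-x^*\|_2\le(32+16)t_0/\kappa_2^2\le96t_*/\kappa_2^2$. \qed

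\medskip
From now on we write $x$ for $x^*$, and $S$ is a fixed set of size $s$ containing its support.

\section{Upper bounds for the Bernoulli model of Section~\ref{s3}}\label{aB}
In this appendix $n$ denotes the size of one batch, which changes only constants. Put $\nu=nq$ and $k_0=\lceil1/q\rceil$. Write $z=z^\uparrow+z^\downarrow$, where $z^\uparrow$ keeps the $k_0$ entries of largest modulus. For a random row $a$, let $\|z\|_*=\E|\ip az|$.

\subsection{Properties of the design}
The first lemma is a special case of known estimates for sums of independent variables \cite{JS}; we include a proof.

\begin{lemma}\label{norm}
For all $z$, $\ q|\sum_kz_k|+q\|z^\uparrow\|_1+\sqrt q\,\|z^\downarrow\|_2\lesssim\|z\|_*$.
\end{lemma}
\begin{proof}
Jensen's inequality bounds the first term. Symmetrization, Khintchine's inequality and $2q(1-q)\ge q$ give $\|z\|_*\gtrsim\E(\sum_ka_kz_k^2)^{1/2}$. Each index of $z^\uparrow$ is the only such index with $a_k=1$ with probability at least $q(1-q)^{k_0-1}\ge q/4$. Hence $\|z\|_*\gtrsim u:=q\|z^\uparrow\|_1$.

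The entries of $z^\downarrow$ have modulus at most $u$. Let $X=\sum_ka_k(z_k^\downarrow)^2$ and $\mu=\E X=q\|z^\downarrow\|_2^2$. If $\mu\le u^2$ we are done. Otherwise $\E X^2\le\mu^2+u^2\mu\le2\mu^2$, and H\"older's inequality gives $\E\sqrt X\ge\mu^{3/2}/(\E X^2)^{1/2}\ge\sqrt{\mu/2}$.
\end{proof}

\begin{lemma}\label{cone}
With probability $1-e^{-c\nu}$, we have $\|Az\|_1\ge n\|z\|_*/2$ for all $z$ such that $\|z\|_1\le3\|z_{S'}\|_1+|\sum_kz_k|$ for some $S'$ with $|S'|\le s$.
\end{lemma}
\begin{proof}
Normalize so that $\|z\|_*=1$. By Lemma~\ref{norm},
\[
\textstyle|\sum_kz_k|+\|z^\uparrow\|_1\lesssim1/q,\qquad\|z^\downarrow\|_2\lesssim q^{-1/2},\qquad\|z\|_1\lesssim1/q+\sqrt{s/q}.
\]
Let $Z$ be the supremum of $1-\|Az\|_1/n$ over these $z$. Let $\epsilon_\ell$ be independent random signs, and $h=n^{-1}\sum_\ell\epsilon_\ell(a_\ell-q\one)$. Symmetrization and contraction give $\E Z\lesssim n^{-1/2}+\E\sup\ip hz$.

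By Bernstein's inequality, $\P(|h_k|>\sqrt{2qt/n}+t/n)\le2e^{-t}$. Hence $\E\|h\|_\infty\lesssim\sqrt{q\log p/n}$. Also, with $\lambda=\sqrt{2qL/n}+L/n\lesssim\sqrt{qL/n}$, we have $\E\|(|h|-\lambda)_+\|_2^2\lesssim pe^{-L}q/n\le sq/n$. Now
\[
\ip hz\le\|h\|_\infty\|z^\uparrow\|_1+\lambda\|z\|_1+\|(|h|-\lambda)_+\|_2\|z^\downarrow\|_2 .
\]
Therefore $\E Z\lesssim\sqrt{\log p/\nu}+\sqrt{sL/n}$, and so $\E Z\le1/4$.

The centered summands $1-|\ip{a_\ell}z|$ are at most $1$. Their variance is at most $q\|z\|_2^2+(q\sum_kz_k)^2\le C/q$. Bousquet's inequality \cite[Theorem 12.5]{BLM} gives $\P(nZ\ge n\E Z+t)\le\exp(-t^2/(2v+2t/3))$ with $v=2n\E Z+Cn/q$. Take $t=n/4$.
\end{proof}

In particular, $A$ has the $\ell_1$ robust null space property of order $s$ when $n\gtrsim sL+q^{-1}\log p$. This is the first assertion of Conjecture 1 in \cite{Ab}.

\subsection{Proof of Theorem~\ref{t2}(a)}
\paragraph{Step 1.} Let $\varsigma=\|Y-Ax\|_1/n$ on the first batch, and $N'=N+\varsigma^2/q$. Since $\E\varsigma^2\le qN$, we have $\E N'\le2N$. The error $\Delta=x^{(1)}-x$ satisfies $\|A\Delta\|_1\le2n\varsigma$. It is nonnegative off $S$, so $\|\Delta\|_1\le2\|\Delta_S\|_1+|\sum_k\Delta_k|$. On the event of Lemma~\ref{cone}, therefore,
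\[
\|\Delta\|_*\le4\sqrt{qN'},\qquad\|\Delta^\uparrow\|_1\lesssim\sqrt{N'/q},\qquad\|\Delta^\downarrow\|_2^2\lesssim N'.
\]

\paragraph{Step 2.} Condition on the first batch. The error $\bar x_k-x_k$ is the median of $(y-\ip ax)-\sum_{j\ne k}a_j\Delta_j$ over the rows with $a_k=1$. Given $a_k=1$, this variable has mean absolute value at most $\sqrt{x_k+qN}+2\|\Delta\|_*$. With probability $7/8$ it is at most eight times this bound. By Chernoff's inequality, with probability $1-2pe^{-c\nu}$,
\[
|\bar x_k-x_k|\lesssim\sqrt{qN'+x_k}\qquad\text{for all }k.
\]
Let $\cE$ be the intersection of this event with that of Lemma~\ref{cone}. Then $\P(\cE)\ge1-1/p$.

Outside the supports of $\Delta^\uparrow$ and $x^\uparrow$ we have $|\Delta_k|\lesssim\sqrt{qN'}$ and $x_k\le qN$. So at most $2k_0$ indices have $|\bar x_k-x^{(1)}_k|>C\sqrt{qN'}$, and Step 2 replaces all of them. Thus $\Delta'=x^{(2)}-x$ satisfies on $\cE$
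\begin{equation}\label{pilot}
(\Delta'_k)^2\lesssim qN'+x_k\quad\text{for all }k,\qquad\|\Delta'\|_2^2\lesssim N'.
\end{equation}
For the second bound, sum the first over the replaced indices and the support of $\Delta^\uparrow$, which make at most $3k_0$ indices. The other indices contribute at most $\|\Delta^\downarrow\|_2^2$.

\paragraph{Step 3.} Condition on the first two batches, and assume $\cE$. Then $\E X_k=x_k$. By \eqref{pilot},
\[
\mathrm{Var}\,X_k\lesssim q^{-1}\big((\Delta'_k)^2+q\|\Delta'\|_2^2+x_k+qN\big)\le nv_k,\qquad v_k:=C(N'/n+x_k/\nu).
\]
Let $M_k$ be the median of means. Chebyshev's inequality in each block gives $\P(|M_k-x_k|>t)\le(8\theta v_k/t^2)^{\theta/2}$. Put $\chi_k^2=((M_k-x_k)^2-8e^2\theta v_k)_+$. Integrating the tail gives $\E\chi_k^2\lesssim e^{-\theta}v_k$, so $\E\|\chi\|_2^2\lesssim sN'/n+N/\nu$.

Match each $k\in S\setminus\widehat S$ with a distinct $k'\in\widehat S\setminus S$. Since $M_k\le M_{k'}$ and $x_{k'}=0$,
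\[
x_k^2\lesssim LN'/n+Lx_k/\nu+\chi_k^2+\chi_{k'}^2 .
\]
We may sum this inequality directly. We may also first absorb $Lx_k/\nu$ into the left side, at the cost of $CL^2/\nu^2$. Averaging over the first two batches then gives
\begin{equation}\label{miss}
\E\big[\|x_{\widehat S^c}\|_2^2\one_\cE\big]\lesssim\frac N\nu+\frac{sNL}n+\min\Big\{\frac{NL}\nu,\frac{sL^2}{\nu^2}\Big\}.
\end{equation}

\paragraph{Step 4.} Given the earlier batches, the mean squared error on $\widehat S$ is at most $\sum_{k\in\widehat S}v_k\lesssim sN'/n+N/\nu$. This holds whenever $|\widehat S|\le4s$. Adding \eqref{miss} proves (a). \qed

\subsection{Proof of the upper bound in Theorem~\ref{t2}(b)}
As $N\ge N_0$, we have $sL^2/\nu^2\lesssim N/\nu$. So (a) gives the bound $C(N/\nu+sNL/n)$. It remains to prove the bound $C(N/\nu+sN/n+s(1+sq)\beta^2)$ when $C(1+sq)\beta<1$. We use Step 3$'$.

A set $F$ exists, because $S$ is one. For a fixed $F$ of size $s$, let $b=\P(y>0\mid a_F=0)$. This set is admissible with probability $(1-\pi_0b)^n$, and there are at most $e^{sL}$ sets. So, with probability $1-e^{-sL}$, the chosen set has $b\le2sL/(n\pi_0)=2sq\beta\le1/2$. Condition on such an $F$.

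For $k\notin F$, the count $Z_k$ is binomial with parameters $n$ and $q\pi_0b_k$, where $b_k=\P(y>0\mid a_F=0,a_k=1)$. Since $1-b=\prod_{j\notin F}(1-q+qe^{-x_j})$, we have
\[
1-b_k=\frac{1-b}{q+(1-q)e^{x_k}} .
\]
Thus $b_k=b$ if $x_k=0$, and $b_k\ge b+\min(x_k,1)/6$ in general.

Let $\tau=C_1\sqrt{1+sq}\,\beta\le1$, and consider the level $\nu\pi_0(b+\tau/12)$. By Bernstein's inequality, $Z_k$ is below this level if $x_k=0$, and above it if $x_k\ge\tau$, except with probability
\[
\exp\big(-c\nu\pi_0\tau^2/(b+\tau)\big)\le e^{-2L}
\]
for a large constant $C_1$. By Markov's inequality, fewer than $s$ indices outside $S$ reach the level, except with probability $pe^{-2L}/s\le e^{-L}$. Hence Step 3$'$ misses a given index with $x_k\ge\tau$ with probability at most $3e^{-L}\le3/L$.

Step 3$'$ is independent of Steps 1--3. So the expected missed energy is at most $s\tau^2$ plus $3/L$ times \eqref{miss}. Step 4 completes the proof. \qed

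\section{Upper bounds for the convolution model of Section~\ref{s4}}
Write $A=\sum_i\Sigma_i$, where $\Sigma_i$ is the cyclic shift by $U_i$. Put $r=sm/p$, $\bar A=A/\sqrt m$ and $\bar A_i=\bar A-\Sigma_i/\sqrt m$. The eigenvalues of $\bar A$ are $g(\omega)=m^{-1/2}\sum_j\exp(-2\pi\mathrm i\,\omega U_j/p)$. For $\phi:\mathbb C\to\mathbb C$, let $\phi(\bar A)$ be the circulant matrix with eigenvalues $\phi(g(\omega))$. Let $\langle\phi\rangle=\E\phi(G)$ for a standard complex Gaussian $G$, so that $|G|^2$ is exponential with mean one.

\subsection{Properties of the design}
\begin{lemma}\label{calc}
Suppose that $\phi$ and its partial derivatives up to order three are bounded by $M$. Let $\eta=\sqrt{s\log p/p}+\log p/\sqrt m$. Then $\|\phi(\bar A)_{SS}-\langle\phi\rangle I\|\lesssim M\eta$, both with probability $1-p^{-3}$ and in $L^2$.
\end{lemma}
\begin{proof}
Taylor's formula for each eigenvalue, with Wirtinger derivatives $\partial,\bar\partial$, gives in operator norm
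\begin{equation}\label{taylor}
\phi(\bar A)=\phi(\bar A_i)+m^{-1/2}\big(\partial\phi(\bar A_i)\Sigma_i+\bar\partial\phi(\bar A_i)\Sigma_i^*\big)+O(M/m).
\end{equation}
Reveal the parents in order. The $i$th martingale increment of $P_S\phi(\bar A)P_S$ is
\[
m^{-1/2}P_S(\Phi_i\widetilde\Sigma_i+\Psi_i\widetilde\Sigma_i^*)P_S+O(M/m),\qquad\widetilde\Sigma_i=\Sigma_i-\E\Sigma_i,
\]
where $\Phi_i,\Psi_i$ are predictable circulant matrices of norm $O(M)$. We have $\E\widetilde\Sigma_iP_S\widetilde\Sigma_i^*\preceq\E\Sigma_iP_S\Sigma_i^*=(s/p)I$, and likewise with the adjoints exchanged. Circulant matrices commute, so both predictable quadratic variations have norm at most $V=CM^2(s/p+1/m)$. The increments have norm at most $R=CM/\sqrt m$. The matrix Freedman inequality \cite[Corollary 1.3]{Tr} bounds the probability of a deviation $t$ from the mean by $2s\exp(-t^2/(2V+2Rt/3))$. This is at most $p^{-3}$ for $t=CM\eta$.

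If $2\omega\ne0$, the summands of $\sqrt m\,g(\omega)$ have the same first two moments as $G$. Lindeberg's replacement then gives $\E\phi(g(\omega))=\langle\phi\rangle+O(M/\sqrt m)$. The at most two other frequencies contribute $O(Ms/p)$ to the restricted mean. The $L^2$ bound follows because the norm never exceeds $2M$.
\end{proof}

\begin{lemma}\label{inv}
There is an event of probability $1-C/\sqrt{\min(m,p)}$ on which $A$ is invertible, and over which $H_0=p^{-1}\sum_\omega|g(\omega)|^{-2}$ has integral $O(\log p)$.
\end{lemma}
\begin{proof}
Let $\omega$ have order $o\ge3$. Let $\varphi(t)$, $t\in\R^2$, be the characteristic function of a uniform $o$th root of unity. Use the Bessel expansion $e^{\mathrm iu\cos\vartheta}=\sum_k\mathrm i^kJ_k(u)e^{\mathrm ik\vartheta}$ and the bound $|J_k(u)|\le(u/2)^{|k|}/|k|!$. For $|t|\le c_0o$ they give
\[
|\varphi(t)-J_0(|t|)|\le2\sum_{j\ge1}\Big(\frac{e|t|}{2o}\Big)^{jo}\le Cc_0\min(|t|^2,1).
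\]
Also $|J_0(u)|\le1-c\min(u^2,1)$. So, for a small constant $c_0$, $|\varphi(t)|\le\exp(-c\min(|t|^2,1))$ when $|t|\le c_0o$.

Esseen's inequality \cite[Lemma 7.17]{TV} states that $\P(|X|\le h)\lesssim h^2\int_{|t|\le1/h}|\E e^{\mathrm i\ip tX}|\,dt$ for $X\in\R^2$. It yields
\[
\P(|g(\omega)|^2\le u)\lesssim u+e^{-cm}\lesssim u\qquad\text{for }u\ge u_\omega:=\max\{p^{-2},(c_0^2mo^2)^{-1}\}.
\]
Require $|g(\omega)|^2>u_\omega$ for all these $\omega$. There are at most $o$ frequencies of order $o$, so this fails with probability $O(1/p+\log p/m)$. Integrating the tail gives $\E[|g(\omega)|^{-2};|g(\omega)|^2>u_\omega]\lesssim\log p$.

If there is a frequency of order two, require $|g(\omega)|^2\ge1/p$ there. By the estimate for the simple random walk, this fails with probability $O(p^{-1/2}+m^{-1/2})$. Otherwise that frequency contributes at most $1$ to $H_0$. Finally, $|g(0)|^2=m$.
\end{proof}

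For $t\ge1$ we have $B_t=m^{-1/2}f_t(\bar A)$, with $f_t(g)=\bar g/(|g|^2+\eps_t)$. The matrix $R_t=I-B_tA$ has eigenvalues $\eps_t/(|g|^2+\eps_t)\in[0,1]$. Put $H_t=m\|b_t\|_2^2$ and $h_t=\log(e/\eps_t)$.

We apply Lemma~\ref{calc} to $f_t$, $|f_t|^2$, $\eps_t^2/(|g|^2+\eps_t)^2$ and $\bar\partial f_t=\eps_t/(|g|^2+\eps_t)^2$. All of them admit $M=C\eps_1^{-5/2}\lesssim\log^{23}p$, so $M\eta\lesssim\log^{-11}p=o(\eps_1)$. The Gaussian means of the last three are at most $Ch_t$, $\eps_t$ and $1$. Note that $H_t$ is a diagonal entry of $|f_t|^2(\bar A)$, and that $\|R_tP_S\|^2=\|(R_t^2)_{SS}\|$.

Hence there is an event $\cE$, depending only on $A$ and of probability $1-C/\sqrt{\min(m,p)}$, on which Lemma~\ref{inv} applies and
\begin{equation}\label{event}
\|R_tP_S\|^2\le2\eps_t,\quad H_t\lesssim h_t\quad(1\le t\le T),\qquad\max_v\#\{i:U_i\in S+v\}\lesssim r+\log p .
\end{equation}
The last bound is Bernstein's inequality.

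\subsection{Control of the variances}
Let $\zeta^t=B_t(Y-Ax)$, and let $v_k^t$ be the variance of $\zeta_k^t$ given $A$. Then
\[
v^t_k=\sum_\ell b_t(k-\ell)^2(Ax)_\ell=\sum_jx_j\sum_i(B_t\Sigma_i)_{kj}^2,\qquad\sum_kv_k^t\le H_tN .
\]
Summing first over $k\in S$ and using \eqref{event}, we obtain on $\cE$
\begin{equation}\label{v0}
\sum_{k\in S}v_k^0\le N\|b_0\|_2^2\max_v\#\{i:U_i\in S+v\}\lesssim H_0N\Big(\frac sp+\frac{\log p}m\Big).
\end{equation}

\begin{lemma}\label{var}
For $t\ge1$, $v_k^t\le2x_k/m+u_k^t$, where the $u^t_k\ge0$ depend only on $A$ and
\[
\E\sum_{k\in S}u_k^t\lesssim\frac{h_tsN}p+\frac N{m\log p}.
\]
\end{lemma}
\begin{proof}
Drop the index $t$. Put $Q_i=B\Sigma_i-\langle\bar\partial f\rangle I/m$ and $u_k=2\sum_jx_j\sum_i(Q_i)_{kj}^2$. The first claim follows from $0\le\langle\bar\partial f\rangle\le1$. By \eqref{taylor},
\[
Q_i=m^{-1/2}f(\bar A_i)\Sigma_i+m^{-1}\partial f(\bar A_i)\Sigma_i^2+m^{-1}\big(\bar\partial f(\bar A)-\langle\bar\partial f\rangle I\big)+O(Mm^{-3/2}).
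\]
Fix $j\in S$. The parent $U_i$ is uniform and independent of $\bar A_i$, so
\[
\E\|P_Sf(\bar A_i)\Sigma_ie_j\|_2^2=\frac sp\,\E\|f(\bar A_i)e_j\|_2^2\lesssim\frac{sh_t}p .
\]
The law of $2U_i$ is at most twice the uniform law, so $\E\|P_S\partial f(\bar A_i)\Sigma_i^2e_j\|_2^2\lesssim M^2s/p$. Lemma~\ref{calc} bounds the third term. Altogether $\E\|P_SQ_ie_j\|_2^2\lesssim sh_t/(mp)+M^2\eta^2/m^2$. Multiply by $x_j$ and sum over $i$ and $j$.
\end{proof}

\subsection{Proof of Theorem~\ref{t3}(a)}
Let $\psi=N/m+sNL/p+sL^2/m$ and $\tn z=(\E\|z\|_2^2\one_\cE)^{1/2}$. Put
\[
\Delta^t=x^t-x,\qquad\rho^t=R_t\Delta^{t-1}\ \ (\rho^0=0),\qquad\chi^t=(|\zeta^t|-d^t)_+ .
\]
On $\cE$ we have $z^t=x+\zeta^t+\rho^t$. Considering separately whether a coordinate is kept or set to zero gives
\begin{equation}\label{thr}
\begin{aligned}
|\Delta^t_k|&\le2(\chi^t_k+|\rho^t_k|)&&(k\notin S),\\
|\Delta^t_k|&\le2(\chi^t_k+|\rho^t_k|)+|\zeta^t_k|+x_k\one\{x_k\le6d^t_k\}&&(k\in S).
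\end{aligned}
\end{equation}

\paragraph{Noise above the weights.} Lemma 1 of \cite{H} implies $\P(|\zeta^t_k|>d_k^t\mid A)\le3e^{-\theta_t}$. Also $\E[(\zeta^t_k)^4\mid A]\le3(v^t_k)^2+\|b_t\|_\infty^2v^t_k$ and $\|b_t\|_\infty^2\le H_t/m$. By the Cauchy--Schwarz inequality,
\[
\E[\|\chi^t\|_2^2\mid A]\lesssim e^{-\theta_t/2}H_t(N+p/m).
\]
Hence $\tn{\chi^0}^2\lesssim\psi\log p/p$, and $\tn{\chi^t}^2\lesssim\eps_th_t\psi$ for $t\ge1$.

\paragraph{Small coordinates.} Let $t\ge1$ and drop the index. If $x_k\le6d_k$, Lemma~\ref{var} gives
\[
x_k^2\lesssim\theta x_k/m+\theta u_k+\theta|\widehat v_k-v_k|+\theta^2H/m .
\]
The first term can be absorbed into the left side, at the cost of $C\theta^2/m^2$. Moreover, $\theta\,\E[|\widehat v_k-v_k|\mid A]\le\theta\|b\|_\infty\sqrt{v_k}\le v_k+\theta^2H/m$. Since $\theta_t\lesssim\min(Lh_t,\log p)$, Lemma~\ref{var} shows that the last two terms in \eqref{thr} have total mean square $O(h_t^3\psi)$ on $\cE$.

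For $t=0$ we use $x_k\one\{x_k\le6d_k\}\le6d_k$, together with \eqref{v0} and Lemma~\ref{inv}. This gives the bound $O(\psi\log^3p)$.

\paragraph{The recursion.} Put $y_t=\tn{\rho^t}$. By \eqref{event} and $\|R_{t+1}\|\le1$,
\[
y_{t+1}\le\sqrt{2\eps_{t+1}}\,\tn{\Delta^t_S}+\tn{\Delta^t_{S^c}}.
\]
For $t=0$ this gives $y_1\lesssim(\sqrt{\eps_1}\log^{3/2}p+\sqrt{\log p/p})\sqrt\psi\lesssim\eps_1^{1/3}\sqrt\psi$. For $t\ge1$,
\[
\tn{\Delta^t_S}\le2y_t+Ch_t^{3/2}\sqrt\psi,\qquad\tn{\Delta^t_{S^c}}\le2y_t+C\sqrt{\eps_th_t\psi},
\]
and therefore $y_{t+1}\le5y_t+C\eps_{t+1}^{1/3}\sqrt\psi$. Since $\eps_{t+1}^{1/3}=10\eps_t^{1/3}$, induction gives $y_t\lesssim\eps_t^{1/3}\sqrt\psi$ for all $t$. As $\eps_T=h_T=1$, we conclude that $\tn{\Delta^T}^2\lesssim\psi$. \qed

\subsection{Proof of the upper bounds in Theorem~\ref{t3}(b) and (c)}
In case (c) we have $r\ge\log m$ and $L=\log(em/r)\le2r$. So $N/m\le sN/p$ and $sL^2/m\le2s^2L/p\le2sNL/p$, and (a) suffices.

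In case (b) we have $r\le\log m$, which also implies $\log m\lesssim\log p$. Let
\[
\widehat S=\{k:\ Y_{k+U_i}>0\text{ for all }i\}.
\]
This is the elimination rule of group testing \cite{ABJ}. It misses $k$ with conditional probability at most $me^{-x_k}$. Hence $\E\|x_{\widehat S^c}\|_2^2\lesssim s\log^2m\lesssim sN/p$.

We next show that $\widehat S\subset S$ with probability $1-1/p$. Fix $k\notin S$, and say that $i'$ \emph{covers} $i$ if $k+U_i-U_{i'}\in S$. If some $i$ is covered by no index, then $Y_{k+U_i}=0$ and $k\notin\widehat S$.

Reveal the first $m_1=\lfloor m/(20\log m)\rfloor$ parents. Given the earlier ones, each is covered by an earlier one with probability at most $1/20$. The same holds in reverse order. By Chernoff's inequality, with probability $1-p^{-3}$, at least $m_1/2$ of them are uncovered, and no translate of $S$ contains more than $C\log p$ of them.

Now reveal the other parents one at a time, and stop if fewer than $\log^4p$ of the first $m_1$ remain uncovered. Each new parent covers a fraction of those remaining. This fraction has conditional mean $s/p$ and is at most $C\log^{-3}p$. By Freedman's inequality, the fractions sum to at most $r+1$ with probability $1-e^{-c\log^2p}$. Then at least $cm_1e^{-r}\gtrsim\log^5p$ indices remain uncovered, so we never stop. A union bound over $k$ proves the claim.

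Finally, define $\hx$ on $\widehat S$ by $(B_TA)_{\widehat S\widehat S}\,\hx_{\widehat S}=(B_TY)_{\widehat S}$, and let it vanish elsewhere. We have $\|B_TA\|\le1$. Lemma~\ref{calc}, applied to $|g|^2/(1+|g|^2)$, gives $(B_TA)_{SS}\succeq cI$ with probability $1-p^{-3}$. When $\widehat S\subset S$, it follows that $\|\hx-x\|_2\lesssim\|\zeta^T_S\|_2+\|x_{\widehat S^c}\|_2$. By Lemma~\ref{var}, $\E\|\zeta_S^T\|_2^2\lesssim N/m+sN/p$. \qed

\section{Lower bounds for both models}
For the convolution model put $n=p$ and $q=m/p$. In both models, the sum of $k$ entries of a row is then binomial with mean $kq$. We use the inequality $\mathrm{KL}(\mathcal P(\mu)\|\mathcal P(\mu'))\le(\mu-\mu')^2/\mu'$.

\begin{lemma}\label{low}
Let $2\le s\le cp$.

(i) If $N\ge s^2/n+s/(nq)$, then $\cR\gtrsim N/(nq)+sN/n$.

(ii) Let $N\ge s^2L/n$, $1\le k<s$ and $0<\alpha\le\sqrt{NL/(600n)}$. Let $\pi_k$ be the probability that a row vanishes on $s-k$ given columns. If
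\[
n\pi_k\min\{\alpha,\,1+\log(1+2kq)\}\le kL/64,
\]
then $\cR\ge k\alpha^2/4$.
\end{lemma}
\begin{proof}
(i) We may assume that $s$ is even. Consider the signals
\[
\frac Ns\one_{\{1,\dots,s\}}+\alpha\sum_{j\le s/2}\pm(e_{2j-1}-e_{2j}),\qquad\alpha^2=\frac N{128n\min(1,sq)} .
\]
They lie in $\Theta$, since $\alpha\le N/(2s)$. Let $K$ be the sum of the first $s$ entries of a row $a$. The Poisson mean of that row is at least $KN/(2s)$. In both models $\E[(a_1-a_2)^2\mid K]\le2K/s$, and $\P(K\ge1)\le\min(1,sq)$. So changing one sign changes the law of $(A,Y)$ by a divergence of at most $16n\alpha^2\min(1,sq)/N=1/8$, and by a total variation of at most $1/4$.

By Assouad's argument, any estimator gets on average $3/8$ of the signs wrong under the uniform prior. It therefore gets at least $1/8$ of them wrong with probability at least $1/4$. Hence $\cR\gtrsim s\alpha^2$.

(ii) Put mass $N/(2(s-k))$ on each of $s-k$ fixed coordinates. Among the others take $k$ disjoint blocks of size $b=\lfloor(p-s)/k\rfloor\ge p/(2s)$. Form a set $V$ by choosing one coordinate uniformly from each block, and put mass $\alpha$ on each element of $V$. The signal lies in $\Theta$, since $k\alpha\le N/2$.

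The counts are independent given $(V,A)$, so $I(V;Y\mid A)\le\sum_\ell I(V;Y_\ell\mid A)$. In one row, let $K$ be the sum of the entries on the fixed coordinates, and $J$ the sum on $V$. Given $K$, the variable $J$ is binomial with mean $\bar J\le2kq$. We compare $Y_\ell$ with a Poisson variable of mean $NK/(2(s-k))+\alpha\bar J$, which does not depend on $V$.

A binomial variable satisfies $\E[K^{-1};K\ge1]\le2/\E K$. So the event $K\ge1$ contributes at most $8k\alpha^2/N$ to the information. On the event $K=0$, the same comparison gives at most $\alpha$. On this event the information is also at most the entropy of $J$, which is at most $1+\log(1+2kq)$. Thus $I(V;Y\mid A)\le kL/32$.

An estimate with squared error at most $k\alpha^2/4$ determines at least half of $V$, by taking the nearest signal in the family. A Hamming ball of radius $k/2$ contains a fraction at most $2^kb^{-k/2}\le e^{-kL/4}$ of the family. By Fano's inequality for balls \cite{DW}, the probability of success is at most $(kL/32+\log2)/(kL/4)<9/10$.
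\end{proof}

\paragraph{Proof of the lower bound in Theorem~\ref{t2}(b).} Lemma~\ref{low}(i) gives the first two terms of $\psi$. Let $t=c_\delta\pi_0^\delta\beta$.

If $sq\le2/\delta$, then $\pi_0\ge4^{-2/\delta}$. For small $c_\delta$ we get $t\le L/(nq)\le1/2$. Since $N\ge N_0$, the third term of $\psi(t)$ is then at most $2N/(nq)$.

If $sq>2/\delta$, take $k=\lfloor\delta s\rfloor\ge\delta s/2\ge1/q$. Then $n\pi_k\le n\pi_0^{1-\delta}=c_\delta L/(qt)$, and $1+\log(1+2kq)\le3kq$. For $t\ge1/2$, Lemma~\ref{low}(ii) applies with $\alpha=\sqrt{NL/(600n)}$. For $t<1/2$, it applies with the smaller of this value and $t$. In both cases $k\alpha^2$ is at least $c\delta$ times the third term of $\psi(t)$. \qed

\paragraph{Proof of the lower bounds in Theorem~\ref{t3}.} Part (b) follows from Lemma~\ref{low}(i). For (c), take $k=s-\lceil(p/m)\log m\rceil\ge\delta s/2$. Then $\pi_k\le e^{-(s-k)q}\le1/m$, and $kq\ge1$ for $p\ge p_0(\delta)$. Hence $p\pi_k(1+\log(1+2kq))\le3k\le kL/64$. Lemma~\ref{low}(ii), with $\alpha=\sqrt{NL/(600p)}$, gives $\cR\gtrsim\delta sNL/p$. \qed

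\end{document}
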